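# Gram Matrices of Coherent States Give the Most Local Flat Chern Bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Pu found that the Gram matrix of a lattice of coherent states, with area $S$ per site, has a flat band holding a fraction $\rho=1-S/\pi$ of all states. We prove that this rule is the extremal case of a law obeyed by all periodic lattice Hamiltonians. If the hoppings are bounded by a multiple of the coherent-state overlaps, an isolated flat band with Chern number $C$ satisfies $\rho\le 1-|C|S/\pi$, and one with a nontrivial $\mathbb Z_2$ index satisfies $\rho\le 1-2S/\pi$. In particular, hopping that decays faster than every Gaussian cannot support such a band, which extends the no-go theorem for finite-range hopping to its exact threshold. Both bounds are sharp, the first for every lattice geometry, degeneracy and Chern number. We also determine all Hamiltonians that attain the first bound. They are Gram matrices of $|C|$-component coherent states, with an indefinite inner product when the flat band is not the lowest, and their flat bands have ideal quantum geometry.

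## I. Introduction

A flat band with a nonzero Chern number is the lattice counterpart of a Landau level and a natural host for fractional quantum Hall states. Any isolated Chern band can be made flat by replacing the Hamiltonian with the band projector, but this generates hopping over all distances. It is therefore important to know how quickly the hopping of a topological flat-band model can decay, and which models decay fastest.

Xu and Pu [1] build flat bands by writing the Hamiltonian as a Gram matrix, $H=T^\dagger T$. When $T$ sends the site at $z\in\mathbb C$ to the coherent state $|z\rangle$, they recover and generalize the Kapit-Mueller model [2]. The flat band then holds a fraction
$$\rho=1-S/\pi \tag{1}$$
of the states, where $S<\pi$ is the area per site. They obtained this scaling rule from Perelomov's completeness theorem [3], tested it numerically in several geometries, and derived it from the Bloch Hamiltonian for rectangular lattices with integer $\pi/S$. The rule describes one family of models with unit Chern number. It does not say whether another Hamiltonian with equally short hopping could do better.

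The known obstructions do not answer this question. Chen, Mazaheri, Seidel and Tang [4] proved that strictly finite-range hopping excludes an isolated flat Chern band, and Refs. [5,6] contain related theorems for strictly local models. Bezrukavnikov and Kapustin [7] showed that the projector of a Chern insulator cannot have finite range, and cannot decay superexponentially if the Hamiltonian has finite range. Jian, Gu and Qi [8] bounded the mean hopping range of fully flattened Hamiltonians, and Dong and Mueller [9] minimized the mean-square range numerically for a flat Landau level. A second moment, however, does not control the tail. Refs. [10,11] relate approximate flatness to singularities at complex momentum. Meanwhile, explicit constructions keep producing Gaussian tails [1,2,9,12–14]. To our knowledge it has remained open whether a faster law, such as $e^{-d^3}$ at distance $d$, is possible.

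In this paper we show that it is not, find the best Gaussian rate, and classify the Hamiltonians that reach it. The main step is to show that the quantum metric forces the Bloch Hamiltonian to grow at imaginary momentum. Several tools are classical. The link between Chern classes and the growth of holomorphic sections on affine varieties goes back to Griffiths and Cornalba [15]. The zone average we study is a matrix version of the Ronkin function [16], and our treatment of equality follows the pattern of Hardy's uncertainty principle [17].

Section II states the results and proves the bound. Section III constructs models that attain it, and Sec. IV proves that only Gram matrices of coherent states do so. We conclude in Sec. V.

## II. General Form of the Scaling Rule

Consider a two-dimensional lattice with cell area $A$ and $n$ sites per cell, and let $S=A/n$. The site $x=(\mathbf R;i)$ lies at $\mathbf x=\mathbf R+\boldsymbol\tau_i$ and has complex coordinate $z=x_1+ix_2$. Several sites may share a position. The Hamiltonian $H$ is Hermitian and invariant under lattice translations. Rational magnetic flux is included by using the magnetic unit cell.

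We assume that the Bloch Hamiltonian has exactly $m$ zero eigenvalues at every real momentum, with $0<m<n$. This flat band is thus isolated by a gap $\Delta>0$, but it need not be the lowest band. We write $C$ for its total Chern number, $\rho=m/n$ and $r=n-m$. Finally, we assume that for some constant $K$
$$|H_{xx'}|\le K\,|\langle z|z'\rangle|=K e^{-|z-z'|^2/2},\tag{2}$$
where $\langle z|z'\rangle=\exp(\bar zz'-|z|^2/2-|z'|^2/2)$. Any Gaussian bound takes this form in a suitable unit of length. We make three claims.

**Claim 1 (bound).** *Every such Hamiltonian satisfies*
$$\rho\le 1-|C|\,S/\pi. \tag{3}$$
*If $H$ has an on-site time-reversal symmetry with $\Theta^2=-1$ and the flat band has a nontrivial $\mathbb Z_2$ index, then $\rho\le1-2S/\pi$.*

**Claim 2 (attainment).** *Take any periodic arrangement of $n$ sites per cell at distinct positions, any $0<m<n$ and any $C\ne0$. Dilate the lattice so that Eq. (3) is an equality. Then there is a Gram matrix obeying Eq. (2) whose ground band is flat, isolated, $m$-fold degenerate, and has Chern number $C$. The $\mathbb Z_2$ bound is attained by two time-reversed copies of the $C=1$ model.*

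**Claim 3 (classification).** *For a Hamiltonian satisfying our assumptions, equality holds in Eq. (3) if and only if $H$ or $H^*$ has the form*
$$H_{xx'}=\langle z|z'\rangle\;\chi_x^\dagger\,\Sigma\,\chi_{x'},\tag{4}$$
*where the $\chi_x\in\mathbb C^{|C|}$ are bounded and $\Sigma$ is diagonal with entries $\pm1$. In that case the flat band has ideal quantum geometry, and if it is the ground band one can take $\Sigma=1$.*

The rest of this section proves Claim 1.

### A. The dispersive bands at complex momentum

For $\mathbf q=\mathbf k+i\mathbf y\in\mathbb C^2$ define
$$H_{ij}(\mathbf q)=\sum_{\mathbf R}H_{(\mathbf R;i),(0;j)}\,e^{-i\mathbf q\cdot\mathbf d},\qquad \mathbf d=\mathbf R+\boldsymbol\tau_i-\boldsymbol\tau_j .$$
Each term is at most $Ke^{|\mathbf y|^2/2}e^{-|\mathbf d-\mathbf y|^2/2}$ in modulus. Hence $H(\mathbf q)$ is entire, and for some constant $K_1$
$$\|H(\mathbf q)\|\le K_1e^{|\mathbf y|^2/2}.\tag{5}$$
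We also have $H(\mathbf q)^\dagger=H(\bar{\mathbf q})$. For a reciprocal lattice vector $\mathbf G$, we have $H(\mathbf q+\mathbf G)=\Phi_{\mathbf G}H(\mathbf q)\Phi_{\mathbf G}^\dagger$ with $\Phi_{\mathbf G}=\mathrm{diag}(e^{-i\mathbf G\cdot\boldsymbol\tau_i})$.

All minors of order $r+1$ vanish for real $\mathbf q$, and therefore for all $\mathbf q$. The matrix $M(\mathbf q)=\wedge^rH(\mathbf q)$ of minors of order $r$ thus has rank at most one. It is nonzero for real $\mathbf q$, so its zero set has measure zero. Where $M\neq0$, the range of $H(\mathbf q)$ is an $r$-dimensional subspace $E(\mathbf q)$, whose Slater determinant spans the range of $M(\mathbf q)$.

Although $M$ may vanish on complex curves, $E$ extends holomorphically across them except at isolated points. To see this, fix $\mathbf q_0$ and take a column of $M$ that is not identically zero. Holomorphic germs factorize uniquely [18], so we may divide the column by the greatest common divisor of its entries. The resulting vector $u(\mathbf q)$ has coprime entries. In two variables, this means that it has no zeros on a punctured neighborhood of $\mathbf q_0$. There it defines the extension of $E$.

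The points to which $E$ does not extend therefore form a periodic set with no accumulation point. Their imaginary parts form a set $Y\subset\mathbb R^2$ that has finitely many points in any bounded region and does not contain $0$. In particular, $\mathbb R^2\setminus Y$ is connected.

For each $\mathbf y\notin Y$, the spaces $E(\mathbf k+i\mathbf y)$ form a smooth bundle over the Brillouin zone, varying continuously with $\mathbf y$. At $\mathbf y=0$ this bundle is the orthogonal complement of the flat band. Its Chern number is therefore $-C$ for *every* $\mathbf y\notin Y$.

Time reversal gives $\Theta H(\mathbf k+i\mathbf y)\Theta^{-1}=H(-\mathbf k+i\mathbf y)$. It leaves $\mathbf y$ unchanged, so each of these bundles is time-reversal symmetric. By the same continuity argument, each has the $\mathbb Z_2$ index of the flat band.

### B. The quantum metric forces growth

Let $u$ be a local holomorphic Slater determinant of $E$, and let $w_\mu$ be the part of $\partial_{k_\mu}u/\|u\|$ orthogonal to $u$. The trace of the quantum metric of $E$ and its Berry curvature are
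$$\mathrm{tr}\,g=\|w_1\|^2+\|w_2\|^2,\qquad \Omega=-2\,\mathrm{Im}\langle w_1|w_2\rangle .$$
They obey the trace inequality [19],
$$\mathrm{tr}\,g\pm\Omega=\|w_1\pm iw_2\|^2\ge0.\tag{6}$$
Denote the average over $\mathbf k$ by $\langle\cdot\rangle_{\rm BZ}$, and put $\gamma(\mathbf y)=\langle\mathrm{tr}\,g(\mathbf k+i\mathbf y)\rangle_{\rm BZ}$. The zone has area $4\pi^2/A$, so $|\langle\Omega\rangle_{\rm BZ}|=|C|A/2\pi$, and
$$\gamma(\mathbf y)\ge\gamma_0:=\frac{\nu A}{2\pi}\qquad(\mathbf y\notin Y)\tag{7}$$
with $\nu=|C|$. Yu, Herzog-Arbeitman and Bernevig proved that an isolated set of bands with nontrivial $\mathbb Z_2$ index has $\int_{\rm BZ}\mathrm{tr}\,g\,d^2k\ge4\pi$ (Eq. (16) of Ref. [20]). In the $\mathbb Z_2$ case, Eq. (7) therefore holds with $\nu=2$.

We now relate $\gamma$ to the size of $H$. Direct differentiation gives, for any nonzero holomorphic vector,
$$(\partial_{k_\mu}^2+\partial_{y_\mu}^2)\log\|u\|=2\|w_\mu\|^2.\tag{8}$$
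Where $M\ne0$, we can write $M=uv^T$ locally, with $u$ and $v$ holomorphic, and then $\|M\|=\|u\|\|v\|$. Since $M(\mathbf q)^\dagger=M(\bar{\mathbf q})$, the vector $\bar v$ is a Slater determinant of $E(\bar{\mathbf q})$. Applying Eq. (8) to both factors gives
$$(\nabla_{\mathbf k}^2+\nabla_{\mathbf y}^2)\log\|M\|=2\,\mathrm{tr}\,g(\mathbf q)+2\,\mathrm{tr}\,g(\bar{\mathbf q}).\tag{9}$$

The logarithm of the norm of a holomorphic function is subharmonic everywhere, so its distributional Laplacian is a positive measure. The zeros of $M$ can therefore only add a nonnegative term to the right side of Eq. (9). Define
$$F(\mathbf y)=\langle\log\|M(\mathbf k+i\mathbf y)\|\rangle_{\rm BZ}.$$
Averaging removes $\nabla_{\mathbf k}^2$ because $\|M\|$ is periodic. In the sense of distributions,
$$\nabla^2F\ge2\gamma(\mathbf y)+2\gamma(-\mathbf y)\ge4\gamma_0.\tag{10}$$
For small $\mathbf y$ the matrix $M$ has no zeros. There $F$ is smooth and the first inequality is an equality.

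By Eq. (10), $\Psi=F-\gamma_0|\mathbf y|^2$ is subharmonic. By Eq. (5) and $\|M\|\le\|H\|^r$,
$$\Psi(\mathbf y)\le r\log K_1+(r/2-\gamma_0)|\mathbf y|^2.\tag{11}$$
The mean of $\Psi$ over any disk centered at the origin is at least $\Psi(0)\ge r\log\Delta$. For large disks this requires $\gamma_0\le r/2$, that is, $\nu A\le\pi r$. Dividing by $n$ proves Claim 1.

### C. The fastest possible decay

Suppose that $|H_{xx'}|\le Ke^{-a|\mathbf x-\mathbf x'|^2}$ in arbitrary units, and that $C\ne0$. Rescaling lengths by $\sqrt{2a}$ turns Eq. (3) into
$$a\le a_*:=\frac{\pi\,(n-m)}{2|C|A}.\tag{12}$$
The original Kapit-Mueller model on the unit square lattice has $\rho=\phi$ and $a=\pi(1-\phi)/2$ at flux $\phi$ [2]. It lies exactly at this limit.

Even a vanishing prefactor is excluded at $a=a_*$. If $K$ in Eq. (2) could be replaced by a function tending to zero with distance, the estimate leading to Eq. (5) would give $\|H(\mathbf q)\|=o(e^{|\mathbf y|^2/2})$. Then $\Psi\to-\infty$, contradicting the mean-value inequality.

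If the hopping decays faster than every Gaussian, $a$ can be taken arbitrarily large, so $C$ and the $\mathbb Z_2$ index must vanish. This contains the theorem of Ref. [4]. Fixing all but two momenta extends the conclusion to all first Chern numbers in any dimension, and to the strong and weak $\mathbb Z_2$ indices in three dimensions.

The result also constrains dispersive bands. If $P$ projects onto $m$ isolated bands with total Chern number $C\neq0$, then both $P$ and $1-P$ are flat-band Hamiltonians. Hence $P_{xx'}$ cannot decay with a Gaussian rate above $\pi\min(m,n-m)/(2|C|A)$, whatever the range of the underlying Hamiltonian. In this generality, Ref. [7] excluded only finite range.

## III. Generating Optimal Flat-band Models

To prove Claim 2, we give each coherent state an internal vector with $c=|C|$ components. Obtaining higher Chern numbers from Landau levels whose internal states are permuted by translations is an established idea [12,21]. We give the details because sharpness requires an open gap for every $n$, $m$ and $C$.

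Let $\omega_1,\omega_2\in\mathbb C$ be the primitive lattice vectors, $z_1,\dots,z_n$ the positions in one cell, and $D(\omega)$ the displacement operator of the oscillator. The protocol is as follows.

1. Dilate the lattice so that $A=\mathrm{Im}\,\bar\omega_1\omega_2=\pi r/c$.
2. On vectors $\chi(j)$ with $j\in\mathbb Z/c\mathbb Z$, define $V_1\chi(j)=\chi(j-r)$ and $V_2\chi(j)=e^{-2\pi ij/c}\chi(j)$. Put $L_\mu=D(\omega_\mu)\otimes V_\mu$.
3. Choose $\chi_1,\dots,\chi_n$ equal, or sufficiently close, to $\chi_0=(1,\dots,1)$.
4. For the cell at $R_1\omega_1+R_2\omega_2$, set $T|\mathbf R;i\rangle=L_1^{R_1}L_2^{R_2}\big(|z_i\rangle\otimes\chi_i\big)$. The Hamiltonian is $H=T^\dagger T$.

Each column of $T$ has the form $|z\rangle\otimes\chi_x$ with $\|\chi_x\|=\|\chi_i\|$, so Eq. (2) holds.

To find the bands, we use the Stone-von Neumann theorem to represent the oscillator on functions of $t\in\mathbb R$, with $D(\omega_1)$ translating by $r$ and $D(\omega_2)$ multiplying by $e^{2\pi it/c}$. This is possible because $2A=2\pi r/c$. The coherent state $|z\rangle$ becomes a Gaussian,
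$$e^{-|z|^2/2}N(z)\,e^{-\beta t^2+\beta'zt},\qquad \mathrm{Re}\,\beta>0,\quad\beta'\ne0,\tag{13}$$
with $N$ entire and nowhere zero. On the auxiliary space,
$$L_1f(t,j)=f(t-r,j-r),\qquad L_2f(t,j)=e^{2\pi i(t-j)/c}f(t,j).$$
These operators commute, so $H$ is periodic. They are diagonalized by a Zak transform [22],
$$\hat f_l(\boldsymbol\kappa)=\sqrt c\,\sum_{p\in\mathbb Z}e^{-2\pi ip\kappa_1}f(l+rp-c\kappa_2,\;l+rp),\tag{14}$$
which turns $L_\mu$ into multiplication by $e^{-2\pi i\kappa_\mu}$. The transform preserves norms, since
$$\sum_{l=0}^{r-1}\int_{[0,1]^2}|\hat f_l|^2\,d^2\kappa=\sum_{s\in\mathbb Z}\int_{s-c}^{s}|f(t,s)|^2\,dt=\|f\|^2.$$
In the periodic gauge, the Bloch Hamiltonian is therefore $T(\boldsymbol\kappa)^\dagger T(\boldsymbol\kappa)$. Here $T(\boldsymbol\kappa)$ is the $r\times n$ matrix whose $i$th column is the transform of $|z_i\rangle\otimes\chi_i$.

We next show that $T(\boldsymbol\kappa)$ has rank $r$ everywhere. Take $\chi_i=\chi_0$, and fix $\boldsymbol\kappa$ and a nonzero $\lambda\in\mathbb C^r$. Let $\psi(z)=\sum_l\lambda_l\hat f_l(\boldsymbol\kappa)$ for $f=|z\rangle\otimes\chi_0$. By Eqs. (13) and (14), $e^{|z|^2/2}\psi(z)$ is entire. Up to a nonvanishing factor it is a Laurent series in $e^{\beta'z}$ whose coefficients are not all zero, so $\psi\not\equiv0$.

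Since $V_1\chi_0=\chi_0$ and $V_2^c=1$, the modulus $|\psi|$ has periods $\omega_1$ and $c\omega_2$. Integrate
$$\nabla^2\log|\psi|=-2+2\pi\sum_{\text{zeros }z_0}\delta(z-z_0)$$
over the corresponding cell, whose area is $cA=\pi r$. This shows that the cell contains exactly $r$ zeros. Thus $\psi$ cannot vanish at all $n>r$ points $z_i$, and no combination of the rows of $T(\boldsymbol\kappa)$ is zero.

Because the zone is compact, full rank persists for $\chi_i$ near $\chi_0$. The choice $\chi_i=\chi_0$ splits the lattice into $c$ decoupled layers, while a generic nearby choice couples them. In either case $H$ has exactly $m=n-r$ zero-energy bands and a gap above them.

It remains to find the Chern number. The columns of $T(\boldsymbol\kappa)^\dagger$ form a basis of the other $r$ bands that is periodic in $\kappa_1$. Equation (14) gives
$$\hat f_{l-r}=e^{-2\pi i\kappa_1}\hat f_l,\qquad \hat f_l(\kappa_1,\kappa_2+1)=\hat f_{l-c}(\kappa_1,\kappa_2).$$
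Increasing $\kappa_2$ by one thus multiplies $T$ by the $c$th power of a cyclic shift with determinant $\pm e^{-2\pi i\kappa_1}$. The determinant of this transition matrix winds $c$ times, so the flat band has Chern number of modulus $c$. Replacing $H$ by $H^*$ reverses the sign.

Finally, for $c=1$ assign $H$ to spin up and $H^*$ to spin down. The flat band then has a nontrivial $\mathbb Z_2$ index. The fraction $\rho$ is unchanged and $S$ is halved, so $\rho=1-2S/\pi$. This proves Claim 2.

## IV. The Kapit-Mueller Form and its Uniqueness

We now prove Claim 3. In the first three subsections we assume equality in Eq. (3), so that $\gamma_0=|C|A/2\pi=r/2$, and reconstruct the coherent states from $H$.

### A. Ideal quantum geometry

By Eq. (11), $\Psi$ is now bounded above. A subharmonic function on the plane that is bounded above is constant. Equation (10) at $\mathbf y=0$ then gives $\gamma(0)=\gamma_0$.

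By Eq. (6), one of the two vectors $w_1\pm iw_2$ vanishes at all real momenta. Thus $\mathrm{tr}\,g=|\Omega|$ throughout the zone, and $\Omega$ does not change sign. The flat band has the same metric as $E$ and the opposite curvature, so it is ideal as well.

Replacing $H$ by $H^*$ exchanges the two signs, so we may assume $w_1-iw_2=0$. Introduce the coordinates
$$\zeta=\tfrac12(q_1-iq_2),\qquad\eta=\tfrac12(q_1+iq_2).$$
Then $\mathbf q\cdot\mathbf x=\zeta z+\eta\bar z$ and $|\mathbf y|=|\zeta-\bar\eta|$, and real momenta are those with $\eta=\bar\zeta$. The condition $w_1-iw_2=0$ says that the range of $H$ at real momentum depends holomorphically on $\zeta$. We denote it by $E(\zeta)$.

### B. Factorizing the Bloch Hamiltonian

Put $B(\zeta,\eta)=e^{\zeta\eta}H(\mathbf q)$. Then $B(\zeta,\eta)^\dagger=B(\bar\eta,\bar\zeta)$, and Eq. (5) becomes
$$\|B(\zeta,\eta)\|\le K_1e^{(|\zeta|^2+|\eta|^2)/2}.\tag{15}$$
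A locally defined holomorphic row vector that annihilates $E(\zeta)$ annihilates $B(\zeta,\bar\zeta)$. By analytic continuation, it annihilates $B(\zeta,\eta)$ for every $\eta$. So the range of $B$ lies in $E(\zeta)$, and the range of $B^\dagger$ lies in $E(\bar\eta)$.

Holomorphic line bundles on $\mathbb C$ are trivial, so $E(\zeta)$ has an entire, nowhere vanishing Slater determinant $u(\zeta)$. The one-variable form of Eq. (8) gives $\nabla_\zeta^2\log\|u\|=4\,\mathrm{tr}\,g$. This is periodic with mean $4\gamma_0=2r$. Hence $\log\|u\|-r|\zeta|^2/2$ is the sum of a smooth periodic function and a harmonic function. We remove the harmonic part by multiplying $u$ by the exponential of an entire function. Then $\|u\|e^{-r|\zeta|^2/2}$ is bounded above and away from zero.

By the statement about ranges,
$$\wedge^rB(\zeta,\eta)=h(\zeta,\eta)\,u(\zeta)\,u(\bar\eta)^\dagger$$
with $h$ entire. Equation (15) makes $h$ bounded, so it is a constant, and this constant is nonzero. Consider the $r$ largest singular values of $e^{-(|\zeta|^2+|\eta|^2)/2}B$. Each is at most $K_1$, and their product is bounded away from zero. All of them therefore lie between two positive constants.

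Let $U(\zeta)=B(\zeta,0)U_0$, where the columns of $U_0$ are an orthonormal basis of $E(0)$. This is an entire $n\times r$ matrix whose columns span $E(\zeta)$. Its singular values lie between two constant multiples of $e^{|\zeta|^2/2}$. There is a unique $r\times r$ matrix $J(\zeta,\eta)$ with $B=U(\zeta)JU(\bar\eta)^\dagger$. It is entire, and it is bounded by Eq. (15), so it is constant. We have shown that
$$H(\mathbf q)=e^{-\zeta\eta}\,U(\zeta)\,J\,U(\bar\eta)^\dagger .\tag{16}$$
The matrix $J$ is Hermitian and invertible. It is positive if the flat band is the ground band.

### C. Recovering the coherent states

Define the Weyl operators
$$(W_\alpha f)(\zeta)=e^{\bar\alpha\zeta-|\alpha|^2/2}f(\zeta-\alpha),\qquad W_\alpha W_{\alpha'}=e^{i\,\mathrm{Im}\,\bar\alpha\alpha'}W_{\alpha+\alpha'}.$$
They act on $e^{-|\zeta|^2/2}\|f(\zeta)\|$ by translation. For a reciprocal lattice vector $\mathbf G$, write $b=(G_1-iG_2)/2$. The columns of $\Phi_{\mathbf G}W_bU$ also span $E(\zeta)$, and this matrix obeys the same singular-value bounds as $U$. Liouville's theorem again gives
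$$\Phi_{\mathbf G}W_bU=U\sigma_{\mathbf G},\tag{17}$$
where the invertible matrices $\sigma_{\mathbf G}$ are independent of $\zeta$ and bounded uniformly in $\mathbf G$. The periodicity of Eq. (16) implies $\sigma_{\mathbf G}J\sigma_{\mathbf G}^\dagger=J$.

Let $\mathcal V$ be the space of entire row vectors $f$ satisfying $W_bf=f\sigma_{\mathbf G}$ for all $\mathbf G$. These are vector-valued $\theta$-functions, and the Appendix shows that
$$\dim\mathcal V=\pi r/A=|C|.\tag{18}$$
The space carries the Hermitian form $[f,f']=\langle e^{-|\zeta|^2}fJf'^\dagger\rangle_{\rm BZ}$, which is positive when $J$ is.

Let $U_i$ be the $i$th row of $U$, and assign to the site $x=(\mathbf R;i)$ the function
$$f_x(\zeta)=(W_{-i\bar z}U_i)(\zeta)=e^{iz\zeta-|z|^2/2}\,U_i(\zeta+i\bar z).$$
We have $W_bW_{-i\bar z}=e^{-i\mathbf G\cdot\mathbf x}W_{-i\bar z}W_b$, while Eq. (17) gives $W_bU_i=e^{i\mathbf G\cdot\mathbf x}U_i\sigma_{\mathbf G}$. Hence $f_x\in\mathcal V$. These functions are bounded, uniformly in $x$, in the norm $\sup_\zeta e^{-|\zeta|^2/2}\|f(\zeta)\|$.

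For $x'=(\mathbf R';j)$, Fourier inversion of Eq. (16) gives
$$H_{xx'}=\Big\langle e^{i\zeta(z-z')+i\eta(\bar z-\bar z')-\zeta\eta}\,U_i(\zeta)\,J\,U_j(\bar\eta)^\dagger\Big\rangle_{\rm BZ}.$$
The integrand is entire and periodic in $\mathbf q$, so its average is unchanged by the shift $\zeta\to\zeta+i\bar z$, $\eta\to\eta-iz'$. After the shift, the exponent is
$$iz\zeta-i\bar z'\eta-\zeta\eta+\bar zz'-|z|^2-|z'|^2 .$$
Comparing with the definition of $f_x$, we find
$$H_{xx'}=\langle z|z'\rangle\,[f_x,f_{x'}].$$
Diagonalizing the form on the $|C|$-dimensional space $\mathcal V$ yields Eq. (4). For a flat ground band $\Sigma=1$, and $H=T^\dagger T$ with $T|x\rangle=|z\rangle\otimes\chi_x$.

For $|C|=1$ the $\chi_x$ are numbers. An optimal model with a flat ground band is then the coherent-state Gram matrix of Ref. [1] or its complex conjugate, up to a weight and a gauge phase on each site.

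### D. The converse

Suppose that $H$ satisfies the assumptions of Sec. II and has the form of Eq. (4). Let $H_\ell$ be its restriction to the sites with $|z|\le\ell$, and fix $\epsilon>0$. The occupation number of $|z\rangle$ is Poisson distributed with mean $|z|^2$. Discarding occupations above $(1+\epsilon)\ell^2$ therefore changes each of these $O(\ell^2)$ coherent states by an amount exponentially small in $\ell^2$. So $H_\ell$ is within $o(1)$ in norm of a matrix of rank at most $|C|[(1+\epsilon)\ell^2+1]$.

On the other hand, the eigenvalue distribution of $H_\ell$ converges to the density of states of $H$, because the boundary contributes $o(\ell^2)$ to the trace of each power. Thus $H_\ell$ has $\pi\ell^2r/A+o(\ell^2)$ eigenvalues of modulus above $\Delta/2$.

Letting $\ell\to\infty$ and then $\epsilon\to0$ gives $\pi r\le|C|A$. Claim 1 supplies the opposite inequality, which completes the proof of Claim 3.

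## V. Conclusion

The scaling rule of Xu and Pu is the equality case of the bound $\rho\le1-|C|S/\pi$, which holds for every isolated flat band of a periodic Hamiltonian obeying Eq. (2). The fastest decay compatible with such a Chern band is $\exp[-\pi(n-m)d^2/(2|C|A)]$. The Gram matrix method reaches this limit for every geometry, degeneracy and Chern number, and every model that reaches it is a Gram matrix of coherent states in the sense of Eq. (4). Ideal quantum geometry, usually imposed as a design goal, follows from optimal locality. A Gaussian limit also holds, and is attained, for $\mathbb Z_2$ flat bands.

Our proofs require a finite unit cell, exact flatness and a gap. The gap cannot be dropped, since finite-range models can have topological flat bands that touch other bands [23]. We have not proved the bound for irrational flux or for the random lattices considered in Ref. [1]. For laboratory realizations, which must cut off the hopping, our result identifies the exactly flat models whose discarded tails decay fastest. The smallest bandwidth attainable at a fixed finite range remains an open problem.

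## Appendix: Counting $\theta$-functions

We prove Eq. (18). Consider all locally square-integrable row vectors with $W_bf=f\sigma_{\mathbf G}$. They are determined by their values on one cell $\mathcal Z$ of the lattice of $b$'s, which has area $\pi^2/A$. These values are arbitrary, because Eq. (17) gives the $\sigma_{\mathbf G}$ the multiplication law needed to extend them.

The Bargmann projector [24],
$$(\Pi f)(\zeta)=\frac1\pi\int_{\mathbb C}e^{\zeta\bar\xi-|\xi|^2}f(\xi)\,d^2\xi,$$
converges on these functions because the $\sigma_{\mathbf G}$ are bounded. It commutes with the Weyl operators, produces entire functions, and fixes entire functions of this growth. It is therefore an idempotent on $L^2(\mathcal Z;\mathbb C^r)$ with range $\mathcal V$. Folding the integral into $\mathcal Z$ gives
$$(\Pi f)(\zeta)=\frac1\pi\sum_{\mathbf G}\int_{\mathcal Z}e^{\zeta\bar\xi-|\xi|^2-\bar b\zeta+b\bar\xi-|b|^2/2}\,f(\xi)\,\sigma_{\mathbf G}\,d^2\xi .$$
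The kernel is smooth, so the idempotent has finite rank, equal to its trace:
$$\dim\mathcal V=\frac1\pi\sum_{\mathbf G}e^{-|b|^2/2}\,\mathrm{Tr}\,\sigma_{\mathbf G}\int_{\mathcal Z}e^{-2i\,\mathrm{Im}\,\bar b\zeta}\,d^2\zeta .$$
By Eq. (17), $\sigma_{\mathbf G}\sigma_{\mathbf G'}=e^{2i\,\mathrm{Im}\,\bar bb'}\sigma_{\mathbf G'}\sigma_{\mathbf G}$. If $\mathrm{Tr}\,\sigma_{\mathbf G}\ne0$, this phase must equal one for every $\mathbf G'$. The integrand is then a periodic plane wave, whose integral vanishes unless $b=0$. Only $\mathbf G=0$ contributes, and $\dim\mathcal V=(r/\pi)(\pi^2/A)=\pi r/A$.
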